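\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newcommand{\BM}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{How many patients can adaptive allocation save in binary response trials?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two treatments with binary response are compared on $n$ patients. The balanced design is known to be optimal to first order, and no adaptive design improves uniformly on its error exponent. We determine how much the best adaptive design, combined with the best test, gains over it. For Pitman alternatives with baseline success probability $p$, the gain is equivalent to
\[
\{0.290\ldots+o(1)\}\,|\gamma|^{4/3}\,n^{1/3}
\]
patients, where $\gamma=(1-2p)/\sqrt{p(1-p)}$ is the skewness of the response. The constant equals $4\cdot6^{-4/3}$ times the expected maximum of Brownian motion with parabolic drift, and it depends on neither the level nor the power. No design and test can gain more throughout a neighborhood of $p$. The bound is attained by a single design with a test of exact size, at all baselines and effect sizes simultaneously. Thus the balanced design can be beaten at every $p\ne1/2$, by an unbounded number of patients. The gain comes from third moments, and designs whose imbalance is of order $\sqrt n$, as is usual when Neyman allocation is targeted, obtain none of it. The same law holds for selecting the better treatment.
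\end{abstract}

\vspace{0.5cm} KEYWORDS: adaptive design, balanced design, deficiency, Pitman alternatives, power envelope, best arm identification, Brownian motion with parabolic drift.

\section{Introduction}

We study the largest power that a trial of two treatments with binary response can have when each assignment may depend on all earlier responses. The question of which allocation maximizes power is the first of the fundamental questions listed by \citet{HR}. \citet{AMR} compared fixed allocation fractions. They proved that one half is optimal in the Pitman sense, found that it is nearly optimal in the Bahadur sense, and asked whether adaptive designs are of any benefit for power. Here we answer this question for the class of all adaptive designs and all tests, by finding the order and the constant of the benefit.

Let $p_A$ and $p_B$ be the success probabilities. Patient $t$ receives treatment $B$ if $a_t=1$ and treatment $A$ if $a_t=-1$, and has response $Y_t\in\{0,1\}$. A \textit{design} is any rule that makes $a_t$ a function of $Y_1,\ldots,Y_{t-1}$ and of external randomization. Write
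\[
D_t=\sum_{i\le t}a_i,\qquad S_t=\sum_{i\le t}Y_i,\qquad T_t=\sum_{i\le t}a_iY_i ,
\]
so that $D_t$ is the imbalance between the groups. The \textit{balanced design} assigns patients in pairs, one to each treatment, in random order. A \textit{trial} is a design for $n$ patients together with a possibly randomized test. It has level $\alpha$ if it rejects with probability at most $\alpha$ whenever $p_A=p_B$.

We use the variance stabilizing scale $p(\theta)=\sin^2(\theta/2)$, $0<\theta<\pi$, and write
\[
p_A=p(\theta-\zeta),\qquad p_B=p(\theta+\zeta),\qquad \sigma=\sqrt{p(1-p)},\qquad \gamma=(1-2p)/\sigma ,
\]
where $p=p(\theta)$. We call $\theta$ the baseline and $\zeta$ the effect; $p_B-p_A=2\sigma\sin\zeta$. The law of the data is $P_{\theta,\zeta}$, and the power is $\Pi_n(\theta,\zeta)$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and let $z=\Phi^{-1}(1-\alpha)$.

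The existing theory for adaptive designs is negative. For local alternatives, \citet{Armstrong} proved that no adaptive rule improves on the first order efficiency bound of the best fixed allocation; see also \citet{Adusumilli}. In the present problem this limits the saving to $o(n)$ patients. For fixed alternatives, \citet{KCG} noted that balanced sampling has a nearly optimal error exponent, and \citet{Degenne} showed that no rule attains the optimal fixed-allocation exponent everywhere. \citet{WAP} then proved that a rule whose exponent is never below that of balanced sampling has exactly that exponent. On the other hand, \citet{Baas} report power gains from numerically optimized designs with $50$ and $250$ patients. As far as we know, it has remained open whether the number of patients that can be saved is bounded, and no bound better than $o(n)$ was available.

We show that this number grows like $n^{1/3}$. Let $\BM$ be a two-sided standard Brownian motion and put
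\begin{equation}\label{eq:G}
\mu=E\max_{s\in\mathbb R}(\BM_s-s^2),\qquad G(\theta)=4\mu\,|\gamma/6|^{4/3}.
\end{equation}
From \citet[Sections 1.1 and 2]{JLM}, $\mu=2^{-1/3}\cdot0.99619\ldots=0.7906\ldots$, so $G(\theta)\approx0.2901|\gamma|^{4/3}$. Our result is that an optimal adaptive trial with $n$ patients is as powerful as a balanced trial with $n+G(\theta)n^{1/3}$ patients, up to $o(n^{1/3})$ patients.

Several ingredients come from earlier work. Comparing procedures by a difference of sample sizes is the deficiency of \citet{HL}. Measuring time by the information on the treatment difference goes back to \citet{RS}. We use Lindeberg's method for martingales, as in \citet{Bolthausen} and \citet{Rollin}, together with Bartlett identities in martingale form \citep{Mykland}. The optimality of a sign rule for steering a Brownian motion with bounded speed is classical \citep{Benes,IW}. Exact conditional tests for adaptive designs appear in \citet{Wei} and \citet{Baas}. The constant $\mu$ was studied in other problems by \citet{DS} and \citet{Groeneboom}.

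Section \ref{sec:saved} states the main theorem and the bound for all designs. Section \ref{sec:design} describes a design that attains the bound. Section \ref{sec:num} gives numerical values, Section \ref{sec:select} treats selection of the better treatment, and Section \ref{sec:concl} concludes. The proofs are in the Appendix.

\section{The Number of Patients Saved}\label{sec:saved}

Fix $0<\alpha<\beta<1$ and a compact interval $\Theta\subset(0,\pi)$ of positive length. For $\zeta>0$, let $n_{\rm ad}(\zeta)$ be the smallest $n$ for which some level $\alpha$ trial has $\Pi_n(\theta,\zeta)\ge\beta$ for all $\theta\in\Theta$. The trial may depend on $\alpha,\beta,\zeta$ and $\Theta$. Define $n_{\rm bal}(\zeta)$ in the same way with the design required to be balanced.

\begin{theorem}\label{thm:main}
Let $n_\zeta=\{z+\Phi^{-1}(\beta)\}^2/\zeta^2$. As $\zeta\to0$,
\[
n_{\rm bal}(\zeta)=n_\zeta+o(n_\zeta^{1/3}),\qquad
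n_{\rm ad}(\zeta)=n_\zeta-\Big\{\min_{\theta\in\Theta}G(\theta)+o(1)\Big\}n_\zeta^{1/3}.
\]
\end{theorem}

The theorem follows from matching upper and lower bounds on the power. From now on $\zeta=h/\sqrt n$, where $h$ may vary with $n$ in a compact subset of $(0,\infty)$. Put
\begin{equation}\label{eq:Phin}
\Phi_n(c):=\Phi\big(\zeta\sqrt{n+cn^{1/3}}-z\big)=\Phi(h-z)+\tfrac12h\varphi(h-z)\,c\,n^{-2/3}+O(n^{-4/3}).
\end{equation}
This is the usual normal formula for the power of a balanced trial with $cn^{1/3}$ additional patients.

\begin{theorem}\label{thm:upper}
Fix $\theta_0\in(0,\pi)$ and consider any sequence of level $\alpha$ trials.
\begin{enumerate}
\renewcommand{\theenumi}{\Roman{enumi}}
\item We have
\[
\inf_{|\theta-\theta_0|\le n^{-1/5}}\Pi_n(\theta,\zeta)\le\Phi_n\{G(\theta_0)+o(1)\}.
\]
\item If $E_{\theta,0}D_n^2=O(n)$ uniformly for $\theta$ near $\theta_0$, the same bound holds with $0$ in place of $G(\theta_0)$.
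\end{enumerate}
\end{theorem}

Part I makes no assumption on the design. In particular, the allocation fraction need not converge. Part II covers the balanced design and complete randomization. It also covers any design that targets Neyman allocation with mean squared error $O(1/n)$, because that target is $1/2$ under the null hypothesis.

\section{An Optimal Design}\label{sec:design}

We begin with an informal account. Under the null hypothesis, a patient on treatment $a$ adds $a(Y-p)/\sigma$ to the standardized difference between the groups. This increment has mean $0$ and variance $1$ for either treatment, but its third moment is $a\gamma$. A design can therefore choose the direction of the skewness. Suppose that $\tau$ patients remain and the difference exceeds its critical value by $y$. The third moments accumulated so far turn out to be worth $-\gamma Dy/(3\tau)$ patients, while the imbalance $D$ costs $D^2/n$ patients. The net gain is
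\[
\frac{b^2-(D-b)^2}{n},\qquad\text{where}\quad b=-\frac{\gamma ny}{6\tau}.
\]
So the imbalance should follow the moving target $b$. The outcome is in doubt when $|y|$ is of order $\sqrt\tau$, and $D$ can change by at most $\tau$. The target can thus be followed only until $\tau$ is of order $n^{2/3}$, and the gain is of order $n^{1/3}$.

We now define the trial. Take $n$ even; for odd $n$, ignore the last patient. Given constants $0<\varepsilon<K$, let $n_0$, $m_1$ and $m$ be the even integers nearest to $n^{3/4}$, $Kn^{2/3}$ and $\varepsilon n^{2/3}$. Put $t_1=n-m_1$ and $t_2=n-m$, and assume $n_0<t_1$. Draw $V$ uniformly from $(-1,1)$.
\begin{enumerate}
\item Assign the first $t_1$ patients in pairs. Let $\tilde p=S_{n_0}/n_0$, with corresponding $\tilde\sigma$ and $\tilde\gamma$.
\item For $t_1\le t<t_2$ compute
\[
\tilde b_t=-\frac{\tilde\gamma\,n}{6(n-t)}\left(\frac{T_t+V-D_t\tilde p}{\tilde\sigma}-z\sqrt n\right)
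\]
and set $a_{t+1}={\rm sign}(\tilde b_t-D_t)$, tossing a coin in case of a tie. If $\tilde p$ is $0$ or $1$, continue in pairs.
\item Assign the last $m$ patients in pairs.
\item Reject if $W:=T_n+V-D_nS_n/n$ exceeds $c(S_n)$, where $c(s)$ is the upper $\alpha$ quantile of the null distribution of $W$ given $S_n=s$.
\end{enumerate}
Under the null hypothesis the responses are i.i.d.\ whatever the design. Given $S_n$ they form a uniformly random arrangement, so $c(s)$ does not involve $p$. Because of $V$, the conditional distribution of $W$ is continuous. Hence the size is exactly $\alpha$ for every $p$.

\begin{theorem}\label{thm:lower}
There are sequences $K_n\to\infty$ and $\varepsilon_n\to0$ for which this trial satisfies
\[
\Pi_n(\theta,\zeta)\ge\Phi_n\{G(\theta)-o(1)\},
\]
uniformly for $\theta$ and $h$ in compact subsets of $(0,\pi)$ and $(0,\infty)$. If all patients are assigned in pairs, the test is the randomized Fisher exact test, and the same bound holds with $0$ in place of $G(\theta)$.
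\end{theorem}

The trial depends only on $n$ and $\alpha$. At every Pitman alternative with $p\ne1/2$ it is eventually more powerful than the balanced design with Fisher's test, which is the uniformly most powerful unbiased test for that design. (Its power is $\Phi_n\{o(1)\}$ by the remark that closes the proof of Theorem \ref{thm:lower}.)

The constant in \eqref{eq:G} is the value of the limiting problem of following $b$. In that problem the optimal distance from the target is a reflected Brownian motion, and its second moment can be evaluated in the limit.

\begin{lemma}\label{lem:const}
For $v>0$ let $R_v=\sup_{0<v'\le v}\{\BM_v-\BM_{v'}-(1/v'-1/v)\}$. Then $\Omega(v):=v-ER_v^2$ is nonnegative and increases to $4\mu$ as $v\to\infty$.
\end{lemma}

\section{Numerical Illustration}\label{sec:num}

Table \ref{tab} lists the leading term $G(\theta)n^{1/3}$. The entries are values of the asymptotic formula, not exact finite sample savings. For $0.2\le p\le0.8$ and $n=500$ the leading term is at most about four patients. It is larger when successes or failures are rare, since $G$ grows like $\{p(1-p)\}^{-2/3}$.

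\begin{table}[h]
\caption{\footnotesize Leading term of the largest number of patients that can be saved.}\label{tab}
\begin{center}
\begin{tabular}{ccccc}
$p$ or $1-p$ & $G$ & $n=200$ & $n=500$ & $n=5000$\\ \hline\hline
0.5 & 0 & 0 & 0 & 0\\
0.6 & 0.088 & 0.5 & 0.7 & 1.5\\
0.7 & 0.242 & 1.4 & 1.9 & 4.1\\
0.8 & 0.498 & 2.9 & 4.0 & 8.5\\
0.9 & 1.073 & 6.3 & 8.5 & 18.3\\
0.95 & 1.922 & 11.2 & 15.3 & 32.9
\end{tabular}
\end{center}
\end{table}

\section{A Related Problem}\label{sec:select}

Suppose that the trial must end by naming the better treatment. This is fixed budget best arm identification with two Bernoulli arms. Let $\Pi_n^{\rm sel}(\theta,\zeta)$ be the smaller of the probabilities of correct selection at $(\theta,\zeta)$ and $(\theta,-\zeta)$.

\begin{theorem}\label{thm:select}
With $z=0$ in \eqref{eq:Phin}, the bounds of Theorem \ref{thm:upper} hold for $\Pi_n^{\rm sel}$, for all designs and selection rules. The bounds of Theorem \ref{thm:lower} hold for $\Pi_n^{\rm sel}$ when the designs there are run with $\alpha=1/2$ and $B$ is selected if and only if $W>0$.
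\end{theorem}

Uniform sampling is therefore improved at all local alternatives with $p\ne1/2$. This is consistent with \citet{WAP}, whose theorem concerns exponents at fixed alternatives.

\begin{remark}
In the selection problem with $p>1/2$, the target $b$ favors the treatment that currently looks better. Neyman allocation favors the other one, whose estimated variance is larger. For $p<1/2$ both preferences are reversed.
\end{remark}

\section{Conclusions}\label{sec:concl}

Adaptive allocation does increase power in binary response trials, and its full value at Pitman alternatives is $G(\theta)n^{1/3}$ patients. The optimal design stays balanced for all but a vanishing fraction of the trial, and then uses the skewness of the response to influence outcomes that are still in doubt. The saving is unbounded, but its leading term is small for common success rates and sample sizes. The preference of \citet{AMR} for the balanced design thus has a known price, measured against every competitor.

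The results concern a fixed sample size and immediately observed responses. The upper bound applies to the worst baseline in a shrinking neighborhood, so it does not address a trial built for a single baseline known exactly. We have not obtained rates for the $o(1)$ terms, and $K_n$ and $\varepsilon_n$ come from a diagonal argument. We expect the same formula for other one-parameter exponential families, with $\gamma$ their skewness, but have proved it only for binary responses.

\appendix
\section{Appendix}

\noindent{\bf Conventions.}
The $\sigma$-field $\F_t$ is generated by the external randomization and $Y_1,\ldots,Y_t$. We write $E_t$ for conditional expectation given $\F_t$, and $\Delta$ for the increment from $t$ to $t+1$. The integers $m,m_1,t_1,t_2$ are as in Section \ref{sec:design}, with $\varepsilon<1/4$ and $K>1$ fixed while $n\to\infty$. The baseline and $h$ stay in compact sets. Constants $C,c>0$ do not depend on the design, $\varepsilon$ or $K$. The $O$ and $o$ terms, and the meaning of ``large $n$'', may depend on $\varepsilon$ and $K$. A quantity is \textit{negligible} if it is $O(n^{-j})$ for every $j$. By Azuma's inequality, a martingale with bounded increments moves by more than $\sqrt r\log n$ in $r$ steps only with negligible probability.

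Let $\varphi_\tau$ be the $N(0,\tau)$ density, $k=e^{hz-h^2/2}$, $y_0=-z\sqrt n$, and
\[
u(\tau,y)=k\int(e^{\zeta y'}-1)_+\,\varphi_\tau(y'-y)\,dy'.
\]
With $\Lambda=k\exp(\zeta y+\zeta^2\tau/2)$, direct calculation gives
\begin{equation}\label{eq:u}
u_\tau=\tfrac12u_{yy},\qquad 0\le u_y\le\zeta\Lambda,\qquad u_{yy}=\zeta u_y+k\zeta\varphi_\tau(y),\qquad u(n,y_0)=\Phi(h-z)-k\alpha .
\end{equation}
We also use the variable $x=y+\zeta\tau/2=\zeta^{-1}\log(\Lambda/k)$ and the function $U(\tau,x)=u(\tau,x-\zeta\tau/2)$. It satisfies
\begin{equation}\label{eq:U}
U(0,x)=(\Lambda-k)_+,\qquad U_\tau(\tau,x)=\tfrac12k\zeta\,\varphi_\tau(x-\zeta\tau/2).
\end{equation}
Let $\iota_n=n^{1/3}\varphi_n(y_0)$, which is of order $n^{-1/6}$. Since $k\varphi(z)=\varphi(h-z)$, \eqref{eq:Phin} becomes
\begin{equation}\label{eq:conv}
\Phi_n(c)=k\alpha+u(n,y_0)+\tfrac12k\zeta\,\iota_n\,c+O(n^{-4/3}).
\end{equation}
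For $\tau$ between a large constant and $Cn$, we have $\zeta\le C\tau^{-1/2}$ and
\begin{equation}\label{eq:der}
|\partial_y^j\varphi_\tau(y)|\le C\tau^{-j/2}\varphi_{2\tau}(y),\qquad
|\partial_y^{j+2}u|\le C\{\zeta^{j+2}\Lambda+\zeta\tau^{-j/2}\varphi_{2\tau}(y)\},\qquad 0\le j\le 8 .
\end{equation}
These bounds remain true if the left sides are evaluated at bounded distance from $(\tau,y)$.

Finally, let $l(\theta;Y)=Y\log p+(1-Y)\log(1-p)$ and $\xi=(Y-p)/\sigma$. Since $p'=\sigma$,
\begin{equation}\label{eq:l}
l'=\xi,\qquad l''=-1-\gamma\xi/2,\qquad l'''=\gamma/2+(\gamma^2/4-\gamma'/2)\xi .
\end{equation}
Also $l''\le-1/2$ for $0\le Y\le1$. Under $P_{\theta,0}$ the first three moments of $\xi$ are $0$, $1$ and $\gamma$.

\medskip
\noindent{\bf Proof of Lemma \ref{lem:const}.}
The process $R$ is Brownian motion with drift $-v^{-2}$, reflected at zero, and $R_v\to0$ in $L^2$ as $v\to0$. It\^o's formula gives
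\[
\Omega(v)=2\int_0^vs^{-2}ER_s\,ds .
\]
So $\Omega$ is nonnegative and increasing, with limit $2E\int_0^\infty R_{1/r}\,dr$.

Let $\BM'_r=-r\BM_{1/r}$, which is a Brownian motion, and put $Z^y_r=\BM'_r-r^2-yr$ for $r\ge0$. Then
\[
R_{1/r}=\sup_{s\ge r}(\BM'_s/s-s)-(\BM'_r/r-r)={\rm Leb}\Big\{y:\ Z^y_r<0\le\sup_{s\ge r}Z^y_s\Big\}.
\]
Let $\lambda_y$ be the last zero of $Z^y$, and let $O_y$ be the total time that $Z^y$ is positive. By Fubini's theorem,
\begin{equation}\label{eq:fub}
\int_0^\infty R_{1/r}\,dr=\int_{\mathbb R}(\lambda_y-O_y)\,dy,
\end{equation}
and the integrand is nonnegative.

Let $A_y$ be the almost surely unique maximizer of $Z^y$. We claim that $E\lambda_y=2EA_y$. Indeed, $1/\lambda_y$ is the first time at which $-\BM_v-1/v$ equals $y$, so it is a stopping time for $\BM$. For $s\le\lambda_y$,
\[
Z^y_s=s(\lambda_y-s)-s(\BM_{1/s}-\BM_{1/\lambda_y}).
\]
By the strong Markov property, the last term is, given $\lambda_y$, a Brownian bridge on $[0,\lambda_y]$. The conditional law of the path is therefore invariant under $s\mapsto\lambda_y-s$. Since $A_y<\lambda_y$, the claim follows.

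The function $y\mapsto\max Z^y$ is convex, has derivative $-A_y$ almost everywhere, and vanishes at $+\infty$. Completing the square, we get as $a\to\infty$
\[
\int_{-a}^\infty E\lambda_y\,dy=2E\max Z^{-a}=\frac{a^2}2+2E\max_{s\ge-a/2}(\BM_s-s^2)=\frac{a^2}2+2\mu+o(1).
\]
With $\Psi(x)=E(\BM_1-x)_+$,
\[
\int_{-a}^\infty EO_y\,dy=\int_0^\infty E(\BM'_r/r-r+a)_+\,dr=\frac{a^2}2+\int_0^\infty r^{-1/2}\Psi(\sqrt r\,|a-r|)\,dr .
\]
Splitting the last integral at $a/2$ shows that it is $O(1/a)$. Hence \eqref{eq:fub} has mean $2\mu$. \qed

\medskip
The next lemma solves the problem of following the target. For a real number $g$ and a process $(y_t,D_t)$, put
\begin{equation}\label{eq:Gamma}
b_t=-\frac{gny_t}{n-t},\qquad \Gamma=\varphi_m(y_{t_2})\,\frac{2b_{t_2}D_{t_2}-D_{t_2}^2}{n}.
\end{equation}

\begin{lemma}\label{lem:track}
Let $(y_t,D_t)$, $t_1\le t\le t_2$, be adapted, with a nonrandom starting point and $y_{t_1}/n^{1/3}\to x$. Assume that $|\Delta D|=1$, $|\Delta y|\le C$, $E_t\Delta y=o(n^{-1/3})$ and $E_t(\Delta y)^2=1+o(1)$, uniformly. The number $g$ may be replaced by a sequence tending to $g$.
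\begin{enumerate}
\renewcommand{\theenumi}{\Roman{enumi}}
\item $\limsup E\Gamma\le\varphi_K(x)(g^2x^2/K^2+\Omega_K)$, where $\Omega_K\ge0$ depends only on $g,\varepsilon,K$, and $\lim_{K\to\infty}\Omega_K\le4\mu|g|^{4/3}$.
\item Suppose that $D_{t_1}=0$, that $\Delta D={\rm sign}(\tilde b_t-D_t)$ whenever $\tilde b_t\ne D_t$, and that $\max_t|\tilde b_t-b_t|=o_P(n^{2/3})$. Then $E\Gamma$ tends to a limit $\Gamma_\infty(x)$, and
\[
\int\Gamma_\infty(x)\,dx\ge|g|^{4/3}\,\Omega(|g|^{2/3}/\varepsilon)-e_K ,
\]
where $e_K\to0$ as $K\to\infty$, uniformly for bounded $g$.
\item For any starting point, $E\Gamma_+\le C'\exp\{-y_{t_1}^2/(C'n^{2/3})\}$, where $C'$ depends on $\varepsilon$, $K$ and a bound for $|g|$. The same holds for $E|\Gamma|$ if $D_{t_1}=0$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
Write $n-t=rn^{2/3}$, $y_t=n^{1/3}\eta_r$, $D_t=n^{2/3}\delta_r$ and $\bar b_r=-g\eta_r/r$, and interpolate linearly. Time $r$ runs down from $K$ to $\varepsilon$. Up to the rounding of $m$,
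\[
\Gamma=\varphi_\varepsilon(\eta_\varepsilon)\{\bar b_\varepsilon^2-(\bar b_\varepsilon-\delta_\varepsilon)^2\}.
\]
Part III follows from this and Azuma's inequality.

If $|\delta_K|\to\infty$ along a subsequence, then $E\Gamma\to-\infty$ along it. Otherwise, by the martingale functional central limit theorem and the Lipschitz property of $\delta$, we may pass to a subsequence along which $(\eta,\delta)$ converges in law. In the limit $\delta$ is $1$-Lipschitz. By L\'evy's characterization, $\eta$ is a Brownian motion started at $x$, relative to the filtration of the pair. Since $\Gamma$ is a bounded continuous functional when $\delta_K$ is bounded, $E\Gamma$ converges.

Let $Q$ have density $\varphi_\varepsilon(\eta_\varepsilon)/\varphi_K(x)$ with respect to the limit law. By Girsanov's theorem, $\eta$ is under $Q$ a Brownian bridge directed to $0$ at $r=0$. Consequently, as a function of $v=1/r\in[1/K,1/\varepsilon]$, the process $\bar b$ is $-gx/K$ plus $g$ times a Brownian motion. On this time scale $|d\delta|\le v^{-2}dv$. Put $H_v=\bar b-\delta$. Then
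\begin{equation}\label{eq:limG}
\lim E\Gamma=\varphi_K(x)\big\{g^2x^2/K^2+g^2(1/\varepsilon-1/K)-E_QH_{1/\varepsilon}^2\big\}.
\end{equation}
By Tanaka's formula there is a $Q$-Brownian motion $\BM$ such that, for $v'\le v$,
\begin{equation}\label{eq:tanaka}
|H_v|\ge|H_{v'}|+|g|(\BM_v-\BM_{v'})-(1/v'-1/v).
\end{equation}
Hence $|H_{1/\varepsilon}|\ge\max(R^K,R')$, where
\[
R^K=\sup_{1/K\le v'\le1/\varepsilon}\{|g|(\BM_{1/\varepsilon}-\BM_{v'})-(1/v'-\varepsilon)\},\qquad
R'=|H_{1/K}|+|g|(\BM_{1/\varepsilon}-\BM_{1/K})-(K-\varepsilon).
\]
Set $\Omega_K=g^2(1/\varepsilon-1/K)-E(R^K)^2$. Dropping the drift in $R^K$ and using the reflection principle shows that $\Omega_K\ge0$. As $K\to\infty$, $R^K$ increases to a limit $R^\infty$. By Brownian scaling,
\[
g^2/\varepsilon-E(R^\infty)^2=|g|^{4/3}\,\Omega(|g|^{2/3}/\varepsilon).
\]
Part I now follows from \eqref{eq:limG} and Lemma \ref{lem:const}.

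In part II the limit $\delta$ moves toward $\bar b$ at full speed wherever $H\ne0$, because this property is preserved under uniform convergence. So \eqref{eq:tanaka} is an equality if $H$ has no zero in $(v',v)$. Take for $v'$ the last zero of $H$, or $1/K$ if there is none. This gives $|H_{1/\varepsilon}|=\max(R^K,R')$, with $|H_{1/K}|=|gx|/K$, and the limit \eqref{eq:limG} does not depend on the subsequence. Integrating over $x$,
\[
\int\Gamma_\infty(x)\,dx\ge g^2/\varepsilon-E(R^\infty)^2-E(R'_+)^2,
\]
where $x$ is now an independent $N(0,K)$ variable. Since $R'$ is $-(K-\varepsilon)$ plus terms that are bounded in $L^4$, the last expectation tends to $0$. \qed

\medskip
The next two lemmas evaluate $E(\Lambda_n-k)_+$ for a likelihood ratio process $\Lambda_t$. The first treats the patients up to $t_2$, and the second treats the rest.

\begin{lemma}\label{lem:first}
Let $(\tau_t,y_t,J_t)$, $0\le t\le t_2$, be adapted, start at $(n,y_0,0)$, and have increments bounded by $C$. Assume that $\Lambda_t=k\exp(\zeta y_t+\zeta^2\tau_t/2)$ is a martingale, that $(n-t)/2\le\tau_t\le Cn$ and $J_t^2\le Cn\tau_t$, and that for a constant $\kappa$
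\[
E_t\{(\Delta y)^2+\Delta\tau\}=\kappa\zeta E_t\Delta J+O(\zeta^2),\qquad
E_t\{(\Delta y)^3+3\Delta y\Delta\tau\}=E_t\Delta J+O(\zeta).
\]
\begin{enumerate}
\renewcommand{\theenumi}{\Roman{enumi}}
\item Uniformly in $t\le t_2$ and nonrandom $s\ge0$, $E\varphi_{\tau_t+s}(y_t)=\varphi_{n+s}(y_0)+O(1/m)$. In particular this is at most $n^{-1/2}$ for large $n$.
\item At time $t_2$, $E\{m/(\tau+y^2)\}\le C\sqrt\varepsilon\,n^{-1/6}$.
\item At time $t_2$,
\[
Eu(\tau,y)=u(n,y_0)+\tfrac16k\zeta\,E\big[J\{(1+3\kappa)\zeta-y/\tau\}\varphi_\tau(y)\big]+O(n^{-5/6}).
\]
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.}
Let $f$ satisfy $f_\tau=f_{yy}/2$. Let $f^*$ be the maximum of $|\partial_y^jf|$ over $4\le j\le8$ and over points at bounded distance from $(\tau_t,y_t)$. Taylor's formula gives
\[
E_t\Delta f=f_yE_t\Delta y+\tfrac12f_{yy}E_t\{(\Delta y)^2+\Delta\tau\}+\tfrac16f_{yyy}E_t\{(\Delta y)^3+3\Delta y\Delta\tau\}+O(f^*).
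\]
For $f=\Lambda$ the left side is zero, so $E_t\Delta y=-(1+3\kappa)\zeta^2E_t\Delta J/6+O(\zeta^3)$. Substituting this back,
\begin{equation}\label{eq:step}
E_t\Delta f=\tfrac16(E_t\Delta J)\{\partial_y+(1+3\kappa)\zeta\}(\partial_y-\zeta)f_y+O(\zeta^3|f_y|+\zeta^2|f_{yy}|+\zeta|f_{yyy}|+f^*).
\end{equation}
For $f=\varphi_{\tau+s}(y)$ the right side is $O(\tau_t^{-2})$. Summing over $t$ proves part I.

Restricting the integral below to $\tau+y^2\le s\le2(\tau+y^2)$ shows that
\[
(\tau+y^2)^{-1}\le C\int_{m/2}^\infty s^{-3/2}\varphi_{\tau+s}(y)\,ds .
\]
With part I this gives part II.

For part III let $w(\tau,y)=k\zeta\{\varphi_\tau'(y)+(1+3\kappa)\zeta\varphi_\tau(y)\}$, which also solves the heat equation. By \eqref{eq:u}, \eqref{eq:der} and \eqref{eq:step},
\[
E_t\Delta u=\tfrac16wE_t\Delta J+O(\zeta^4\Lambda_t+\zeta\tau_t^{-3/2}),\qquad
\Delta w=O(\zeta\tau_t^{-3/2}),\qquad
E_t\Delta w=O\{\zeta\tau_t^{-2}\varphi_{2\tau_t}(y_t)\}.
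\]
Since $\zeta|J_t|\le C\sqrt{\tau_t}$, it follows that
\[
E_t\Delta(u-Jw/6)=O\{\zeta^4\Lambda_t+\zeta\tau_t^{-3/2}+\tau_t^{-3/2}\varphi_{2\tau_t}(y_t)\}.
\]
The last term is at most $C\int_{(n-t)/2}^\infty s^{-5/2}\varphi_{\tau_t+s}(y_t)\,ds$. By part I its mean is $O\{n^{-1/2}(n-t)^{-3/2}\}$. As $E\Lambda_t=1$, the errors sum to $O(n^{-1}+n^{-1/2}m^{-1/2})$. \qed

\begin{lemma}\label{lem:last}
Let $\Lambda_t$, $t_2\le t\le n$, be a positive martingale with $\Lambda_{t+1}=\Lambda_t(1+\zeta e_t)$ and $|e_t|\le C$. Put $\omega_t=E_te_t^2$ and $x=\zeta^{-1}\log(\Lambda_{t_2}/k)$. There is a constant $s_0>1$ with the following property. If $\tau^*\le5m$ is $\F_{t_2}$-measurable and $\tau^*-\sum_t\omega_t\ge s_0$, then
\[
E_{t_2}(\Lambda_n-k)_+-U(\tau^*,x)\le C\zeta\,\frac m{m+x^2}+C\zeta^3m\Lambda_{t_2}.
\]
If $\tau^*-\sum_t\omega_t=s_0$, the bound holds for the absolute value of the left side.
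\end{lemma}

\noindent{\bf Proof.}
The implied constants in this proof do not depend on $\varepsilon$ or $K$. Put $s_t=\tau^*-\sum_{t_2\le i<t}\omega_i$ and $y_t=\zeta^{-1}\log(\Lambda_t/k)-\zeta s_t/2$. Then $\Delta s=-\omega_t$ and $\Delta y=e_t-\zeta(e_t^2-\omega_t)/2+O(\zeta^2|e_t|^3)$. Hence
\[
E_t\Delta y=O(\zeta^2\omega_t),\qquad E_t(\Delta y)^2=\omega_t+O(\zeta\omega_t),\qquad E_t|\Delta y|^3=O(\omega_t).
\]
For a smooth function $f(s,y)$ this gives
\[
E_t\Delta f=-\omega_t(f_s-f_{yy}/2)+\omega_t\,O(\zeta^2|f_y|+\zeta|f_{yy}|+f^\circ),
\]
where $f^\circ$ is the local maximum of $|\partial_y^i\partial_s^jf|$ over $i+j\le3\le i+2j$.

Let $F(s,y)=s/(8s+y^2)$. Then $|\partial_y^i\partial_s^jF|\le Cs^{-i/2-j}F$, and
\[
F_s-\tfrac12F_{yy}=\frac{s+y^2}{(8s+y^2)^2}-\frac{4sy^2}{(8s+y^2)^3}\ge\frac{s+y^2/2}{(8s+y^2)^2}\ge\frac F{8s}.
\]
So $E_t\Delta F\le-\omega_tF/(16s_t)$ if $s_0$ is large. By \eqref{eq:der}, $|E_t\Delta u|\le C\omega_t(\zeta^3\Lambda_t+\zeta F/s_t)$. For a large constant $C_1$, both processes $\pm u(s_t,y_t)+C_1\zeta F(s_t,y_t)$ therefore have drift at most $C\zeta^3\Lambda_t$.

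At time $t_2$ we have $u=U(\tau^*,x)$ and $F\le Cm/(m+x^2)$. At time $n$, \eqref{eq:U} gives $u\ge(\Lambda_n-k)_+$. If $s_n=s_0$, it also gives $u\le(\Lambda_n-k)_++C_1\zeta F$, after enlarging $C_1$. Both claims follow. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:upper} part I.}

\textit{Step 1: a prior for the baseline.}
Let $N=\sqrt n$, $M_t=t+N$ and $p_0=p(\theta_0)$. Let $\chi$ be smooth, with values in $[0,1]$ and compact support in $(0,\pi)$, and equal to $1$ near $\theta_0$. Give $\theta$ the prior density proportional to $\chi(\theta)\exp\{Nl(\theta;p_0)\}$. By strong concavity, the prior probability of $|\theta-\theta_0|>n^{-1/4}\log n$ is negligible. It therefore suffices to bound the prior mean of the power. In this proof $P$ is the mixture of the laws $P_{\theta,0}$. Put
\[
\ell_t(\theta,s)=Nl(\theta;p_0)+\sum_{i\le t}l(\theta+a_is;Y_i),\qquad A_t(s)=\log\int\chi(\theta)e^{\ell_t(\theta,s)}\,d\theta .
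\]
The design contributes the same factor to every likelihood. So the likelihood ratio of the mixture of the $P_{\theta,\zeta}$ to $P$ is the martingale $\Lambda_t=\exp\{A_t(\zeta)-A_t(0)\}$. By Jensen's inequality, $E\Lambda_n^2\le(1+C\zeta^2)^n\le C$. For any test $\psi$ of level $\alpha$, the mean power is
\begin{equation}\label{eq:NP}
E\Lambda_n\psi\le k\alpha+E(\Lambda_n-k)_+ .
\end{equation}

Let $X_t=A_t'(0)$, $I_t=-A_t''(0)$ and $J_t=-A_t'''(0)$. The quantity $q_t(s)=\exp\{A_{t+1}(s)-A_t(s)\}$ is the predictive probability of $Y_{t+1}$ when the effect is $s$. Its sum over the two possible responses is $1$. Differentiating this identity three times gives
\begin{equation}\label{eq:bart}
E_t\Delta X=0,\qquad E_t\{(\Delta X)^2-\Delta I\}=0,\qquad E_t\{(\Delta X)^3-3\Delta X\Delta I-\Delta J\}=0 .
\end{equation}

Let $\hat p=(S_t+Np_0)/M_t$, with corresponding $\hat\sigma$ and $\hat\gamma$, and let $\hat X=(T_t-D_t\hat p)/\hat\sigma$. Let $\varrho$ be the first time at which $|\hat p-p_0|>Cn^{-1/4}\log n$ or $|\hat X|>C\sqrt{M_t}\log n$. Given $\theta$, both $S_t-tp$ and $T_t-D_tp$ are martingales. Outside an event of negligible probability they are at most $\sqrt t\log n$ in absolute value, and $\hat p-p=O(M_t^{-1/2}\log n)$. So $P(\varrho\le n)$ is negligible for a suitable $C$.

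We stop all processes at $\varrho$, apply the one-step estimates of Lemmas \ref{lem:first} and \ref{lem:last} before $\varrho$, and restrict expectations at time $t$ to $\{\varrho>t\}$. All quantities involved are bounded by a power of $n$ times $1+\Lambda$, and $E\Lambda_n^2\le C$. The resulting errors are thus negligible, and we omit them.

\textit{Step 2: Laplace's method.}
We show that for $t<\varrho$ the first four derivatives of $\log q_t(s)$ are bounded by $C$ on a fixed neighborhood of $0$, and that
\begin{align}
E_t(\Delta X)^2&=(a_{t+1}-D_t/M_t)^2+O(M_t^{-1/2}\log n),\label{eq:var}\\
I_t&=t-\{1+O(1/\log n)\}D_t^2/M_t+O(n^{1/4}\log n),\label{eq:I}\\
J_t&=\hat\gamma D_t(1-D_t^2/M_t^2)+O(\sqrt n\log n).\label{eq:J}
\end{align}
Write $M=M_t$ and $D=D_t$. For small $s$ and $\theta$ near the support of $\chi$, the function $\ell_t/M$ is a convex combination of five fixed smooth functions. Its derivatives are therefore bounded, and $\partial_\theta^2\ell_t/M\le-1/2$. Its maximizer $\hat\theta(s)$ satisfies $p(\hat\theta(0))=\hat p$. By the implicit function theorem, $\hat\theta(s)$ has bounded derivatives and stays well inside $\{\chi=1\}$.

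Put $L(s)=\ell_t(\hat\theta(s),s)$ and substitute $\theta=\hat\theta(s)+r/\sqrt M$. Then $\ell_t(\theta,s)=L(s)-r^2H(r/\sqrt M,s)$, where $H\ge1/4$ has bounded derivatives. The weight $\chi e^{-r^2H}$ and its first four $s$-derivatives are at most $C(1+r^8)e^{-r^2/4}$, and its integral over $r$ is at least $c$. This has two consequences. First, the derivatives of $A_t-L$ of orders one to four are bounded. Second, let $f$ be $p$ or $1-p$ according to the value of $Y_{t+1}$. Then $q_t(s)$ is a weighted mean of $f(\hat\theta(s)+a_{t+1}s+r/\sqrt M)$. Hence $q_t(s)-f(\hat\theta(s)+a_{t+1}s)$ and its first four derivatives are $O(M^{-1/2})$. This proves the bound on $\log q_t$, and it gives
\[
E_t(\Delta X)^2=\{a_{t+1}+\hat\theta'(0)\}^2+O(M^{-1/2}).
\]

Now evaluate at $(\hat\theta(0),0)$. There $\sum_{i\le t}a_i\xi_i=\hat X$, and $\hat Z:=\sum_{i\le t}\xi_i=N(\hat p-p_0)/\hat\sigma=O(n^{1/4}\log n)$. By \eqref{eq:l}, $\partial_\theta^2\ell_t=-M$ and $\partial_\theta\partial_s\ell_t=-D-\hat\gamma\hat X/2$. Thus
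\[
d:=-\hat\theta'(0)=(D+\hat\gamma\hat X/2)/M=D/M+O(M^{-1/2}\log n),
\]
which proves \eqref{eq:var}. The derivatives $L''(0)$ and $L'''(0)$ equal the second and third derivatives of $\ell_t$ in the direction $(-d,1)$. This is because $\partial_\theta\ell_t$ vanishes along the curve $\hat\theta(s)$. Therefore
\begin{align*}
L''(0)&=-t-\hat\gamma\hat Z/2+Md^2,\\
L'''(0)&=\tfrac12\hat\gamma(D-3td+3Dd^2-Md^3)+O(|\hat X|+|\hat Z|).
\end{align*}
In the first line $Md^2=D^2/M+O(|D|M^{-1/2}\log n+\log^2n)$, and $|D|M^{-1/2}\log n\le D^2/(M\log n)+\log^3n$. This gives \eqref{eq:I}. In the second line, use $t=M-N$ and $Md=D+O(\sqrt n\log n)$ to get \eqref{eq:J}.

\textit{Step 3: reduction to time $t_2$.}
Put $\tau_t=n-I_t$ and $y_t=\zeta^{-1}\log(\Lambda_t/k)-\zeta\tau_t/2$. Expanding $\log q_t$ gives $\Delta y=\Delta X+O(\zeta^2)$. By \eqref{eq:I}, for $t\le t_2$ we have $\tau_t\ge(n-t)/2$ and $cD_t^2/n\le\tau_t\le Cn$. Then $J_t^2\le Cn\tau_t$ by \eqref{eq:J}. Together with \eqref{eq:bart}, this shows that Lemma \ref{lem:first} applies with $\kappa=0$.

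From here on, variables without a subscript are taken at time $t_2$, and $x=y+\zeta\tau/2$. In Lemma \ref{lem:last} we have $e_t=\Delta X+O(\zeta)$. By \eqref{eq:var}, $\omega_t\le(1+|D|/n+4m/n)^2$ for large $n$. We may therefore take $\tau^*=m(1+|D|/n+5m/n)^2$. Then $\tau^*-m\le3m|D|/n+Cm^2/n$. Using \eqref{eq:I} and $3m|D|\le\varepsilon D^2/2+Cm^2/\varepsilon$, we find
\begin{equation}\label{eq:gap}
\tau-\tau^*\ge(1-\varepsilon)D^2/n-C\varepsilon n^{1/3}.
\end{equation}
Lemmas \ref{lem:first} and \ref{lem:last} and \eqref{eq:U} now yield
\begin{equation}\label{eq:red}
E(\Lambda_n-k)_+\le u(n,y_0)+\tfrac12k\zeta\,E\Big\{\mathsf G-\mathsf L+\frac{Cm}{m+x^2}\Big\}+O(n^{-5/6}),
\end{equation}
where
\[
\mathsf G=\tfrac13J(\zeta-y/\tau)\varphi_\tau(y),\qquad \mathsf L=\int_{\tau^*}^{\tau}\varphi_s\{y+\zeta(\tau-s)/2\}\,ds .
\]
These are the gain from skewness and the loss from imbalance. Let $\cE=\{|D_{t_1}|\le n^{3/4}\}$.

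Since $(\zeta\tau)^2\le C\tau$, we have $m/(m+x^2)\le Cm/(\tau+y^2)$ unless $\tau>10m$ and $x^2<\tau$. That exceptional case occurs only outside $\cE$. In it, integration over $[\tau/2,\tau]$ gives $\mathsf L\ge c\sqrt\tau$, so the last term in braces is at most $\mathsf L/2$.

Outside $\cE$ we have $|D|\ge n^{3/4}/2$. Then $\tau-\tau^*\ge D^2/(2n)$, so $\mathsf L\ge0$, and $|J|\le C|D|\le C\sqrt{n\tau}$. If $|y|>\sqrt\tau\log n$, then $\mathsf G$ is negligible. Otherwise the integrand of $\mathsf L$ is at least $c\varphi_\tau(y)$ for $0\le\tau-s\le\tau/\log^2n$, and so
\[
\mathsf L\ge c\,\varphi_\tau(y)\min(D^2/n,\ \tau/\log^2n),\qquad |\mathsf G|\le C\varphi_\tau(y)|D|\tau^{-1/2}\log n .
\]
As $\tau\ge m/2$, these bounds give $|\mathsf G|\le\mathsf L/2$ for large $n$.

On $\cE$, both $\tau$ and $\tau^*$ are $m+O(\sqrt n)$. If $|y|>\sqrt m\log n$, then $\mathsf G$ and $\mathsf L$ are negligible. Otherwise $\varphi_\tau(y)$ and the integrand of $\mathsf L$ both equal $\varphi_m(y)\{1+o(1)\}$. Also $J=\gamma(\theta_0)D+o(|D|)+O(\sqrt n\log n)$, and
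\[
o(1)|Dy|/m\le\varepsilon D^2/n+o(n^{1/3})\,y^2/m .
\]
With \eqref{eq:gap} we obtain
\[
\mathsf G-\mathsf L\le(1-3\varepsilon)\Gamma+C\varepsilon n^{1/3}(1+y^2/m)\varphi_m(y),
\]
where $\Gamma$ is defined by \eqref{eq:Gamma} with $g=\gamma(\theta_0)/\{6(1-3\varepsilon)\}$. (For $|y|>\sqrt m\log n$, $\Gamma$ is negligible too.) On $\cE$ we have $(1+y^2/m)\varphi_m(y)\le C\varphi_{\tau+m}(y)$. By parts I and II of Lemma \ref{lem:first}, \eqref{eq:red} becomes
\begin{equation}\label{eq:red2}
E(\Lambda_n-k)_+\le u(n,y_0)+\tfrac12k\zeta\big\{(1-3\varepsilon)E(\Gamma;\cE)+C\sqrt\varepsilon\,\iota_n\big\}.
\end{equation}

\textit{Step 4: the limit.}
Condition on $\F_{t_1}$. On $\cE$ the process $(y_t,D_t)$ satisfies the assumptions of Lemma \ref{lem:track}, by \eqref{eq:bart} and \eqref{eq:var}. Here we continue both coordinates after $\varrho$ as simple random walks, which has a negligible effect. Let $x_1=y_{t_1}/n^{1/3}$ and fix $\bar x>0$. Part I of the lemma holds along every convergent sequence of starting points. Hence, uniformly on $\cE\cap\{|x_1|\le\bar x\}$,
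\[
E_{t_1}\Gamma\le\varphi_K(x_1)(g^2x_1^2/K^2+\Omega_K)+o(1).
\]
On $\cE$ we have $\tau_{t_1}=m_1+O(\sqrt n)$. So part I of Lemma \ref{lem:first}, with $s=0$ and $s=m_1$, gives
\[
E\{\varphi_K(x_1);\cE,|x_1|\le\bar x\}\le\{1+o(1)\}\iota_n,\qquad E\{\varphi_K(x_1)x_1^2/K;\cE\}\le C\iota_n .
\]
In particular $P(\cE,|x_1|\le\bar x)=O(\iota_n)$. For $|x_1|>\bar x$ we use part III of Lemma \ref{lem:track} and
\[
e^{-x_1^2/C'}\le e^{-\bar x^2/(2C')}e^{-x_1^2/(2C')}.
\]
The mean of the last factor on $\cE$ is $O(\iota_n)$, by part I of Lemma \ref{lem:first} with $s=C'n^{2/3}$. Letting $n\to\infty$ and then $\bar x\to\infty$, we get
\[
\limsup E(\Gamma;\cE)/\iota_n\le\Omega_K+C/K .
\]
Combine this with \eqref{eq:conv}, \eqref{eq:NP} and \eqref{eq:red2}. Letting $K\to\infty$ and then $\varepsilon\to0$ proves part I.

\medskip
\noindent{\bf Proof of part II.}
Take $\chi$ supported where the moment bound holds. If $|D_n|\le m$, then $|D_{t_2}|\le2m$, and on $\cE$ we have $\Gamma\le C|y|\varphi_m(y)\le C\sqrt m\,\varphi_{\tau+m}(y)$. The mean of this is at most $C\sqrt\varepsilon\,\iota_n$. The event $|D_n|>m$ has probability $O(n/m^2)=o(\iota_n)$, and $\Gamma_+=O(1)$. So $E(\Gamma;\cE)\le C\sqrt\varepsilon\,\iota_n$ for large $n$. Now let $\varepsilon\to0$ in \eqref{eq:red2}. \qed

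\medskip
\noindent{\bf Proof of Theorem \ref{thm:lower}.}
We first keep $\varepsilon$ and $K$ fixed, and work under the null hypothesis. Call the first $n_0$ patients the \textit{pilot}, and the next $n_1=t_1-n_0$ the \textit{middle block}. The later assignments depend on the middle block and $V$ only through $T^*:=T_{t_1}+V$. Note also that $|D_t|\le m_1$ for all $t$.

Let $T'$ and $S'$ be the contributions of the middle block to $T$ and $S$, and let $f(v,j)$ be the joint density of $(T'+V,S')$ on $\mathbb R\times\mathbb Z$. Since $T'$ and $S'$ have the same parity, $f(v,j)=\frac12P(T'=i,S'=j)$, where $i$ is the integer with the parity of $j$ and $|i-v|<1$. Stirling's formula, applied to the two independent binomial counts, gives
\begin{equation}\label{eq:local}
f(v,j)=\varphi_{n_1\sigma^2}(v)\,\varphi_{n_1\sigma^2}(j-n_1p)\{1+O(n^{-1/2}\log^3n)\}
\end{equation}
for $|v|,|j-n_1p|\le C\sqrt n\log n$.

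\textit{Step 1: the critical value.}
We show that, uniformly for $s/n$ in compact subsets of $(0,1)$,
\begin{equation}\label{eq:crit}
c(s)=\sqrt{(s/n)(1-s/n)}\,\{z\sqrt n+O(n^{1/10})\}.
\end{equation}
In this step take $p=s/n$. On $\{S_n=s\}$, $W$ equals $W_p:=V+\sum_{i\le n}a_i(Y_i-p)$. Let $W_p^\circ$ be the same sum for the design that continues in pairs, with the same responses and the same $V$.

Given $S_n=s$, $W^\circ_p-V$ is an affine function of a hypergeometric variable. Such a variable is distributed as a sum of independent Bernoulli variables \citep{VM}. By the Berry--Esseen theorem, the conditional distribution function of $W^\circ_p/(\sigma\sqrt n)$ is $\Phi+O(n^{-1/2})$. Since $P(S_n=s)$ is of order $n^{-1/2}$, \eqref{eq:crit} will follow if we show that, for $|c|\le C\sqrt n$,
\begin{equation}\label{eq:diff}
P(W_p>c,S_n=s)-P(W_p^\circ>c,S_n=s)=O(n^{-9/10}).
\end{equation}

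Let $S''$ be the number of successes outside the middle block. The left side of \eqref{eq:diff} equals
\[
\int E\big[f(v-T_{n_0},s-S'')\,\{1(W_p>c)-1(W^\circ_p>c)\}\big]\,dv .
\]
Here the design is run with $T^*=v$, and the expectation is over the pilot, the last $m_1$ responses and the coins. Given the pilot, $W_p-v$ and $W_p^\circ-v$ are sums of $m_1$ bounded martingale differences. So the range $|v-c|>\sqrt{m_1}\log n$ contributes a negligible amount.

In the remaining range, $|s-S''-n_1p|\le C\sqrt{n_0}\log n$ except with negligible probability. By \eqref{eq:local}, the factor $f$ is then
\[
\varphi_{n_1\sigma^2}(v-T_{n_0})\,\varphi_{n_1\sigma^2}(0)+O(n^{-5/4}\log^2n).
\]
The main term is $O(1/n)$ and depends only on $v$ and the pilot. Given the pilot, both indicators have mean $\Phi\{(v-c)/(\sigma\sqrt{m_1})\}+O(m^{-1/2})$. To see this, apply the Berry--Esseen theorem to the last $m/2$ pairs. Then, for $t_1\le t<t_2$, apply Taylor's formula to the heat solution $\Phi\{\cdot/(\sigma\sqrt{n-t})\}$; each step has mean zero and variance $\sigma^2$, and makes an error $O\{(n-t)^{-3/2}\}$. The integral is therefore
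\[
O\{n^{1/3}\log n\,(n^{-4/3}+n^{-5/4}\log^2n)\}=O(n^{-11/12}\log^3n),
\]
which proves \eqref{eq:diff}.

\textit{Step 2: the gain.}
Now let $P=P_{\theta,0}$, let $\Lambda_t$ be the likelihood ratio of $P_{\theta,\zeta}$ to $P$, and let $\psi$ be the test. Since the size is exactly $\alpha$,
\begin{equation}\label{eq:split}
\Pi_n(\theta,\zeta)=k\alpha+E(\Lambda_n-k)_+-E\big\{|\Lambda_n-k|;\ \psi\ne1(\Lambda_n>k)\big\}.
\end{equation}
Take $\tau_t=n-t$, $J_t=\gamma D_t$ and $y_t=\zeta^{-1}\log(\Lambda_t/k)-\zeta\tau_t/2$. By \eqref{eq:l},
\[
\Delta y=(a_{t+1}-\zeta\gamma/4)\xi_{t+1}+O(\zeta^2).
\]
So Lemma \ref{lem:first} applies with $\kappa=-1/2$. Over each of the last $m/2$ pairs, the two values of $\omega_t$ in Lemma \ref{lem:last} have a nonrandom sum $2+O(\zeta^2)$. Apply that lemma with $\tau^*=s_0+\sum\omega_t$, which exceeds $m$, and recall that $U$ increases in $\tau$. With $D=D_{t_2}=D_n$, the two lemmas give
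\begin{equation}\label{eq:gain}
E(\Lambda_n-k)_+\ge u(n,y_0)+\tfrac12k\zeta\Big[E\Big\{-\frac{\gamma Dy_{t_2}}{3m}\varphi_m(y_{t_2})\Big\}-C\sqrt\varepsilon\,\iota_n\Big].
\end{equation}
Put $Z_t=\sum_{i\le t}\xi_i$ and $y_t'=\sum_{i\le t}a_i\xi_i+V/\sigma-z\sqrt n$. Outside an event of negligible probability, $|Z_t|\le\sqrt n\log n$, and hence $y_t=y_t'+O(\log n)$. By part I of Lemma \ref{lem:first}, replacing $y_{t_2}$ by $y':=y'_{t_2}$ changes the expectation in \eqref{eq:gain} by $O(n^{-1/2}\log n)=o(\iota_n)$.

\textit{Step 3: the loss.}
Let $\lambda=DZ_{t_1}/n$. We have $W/\sigma=y_n'+z\sqrt n-DZ_n/n$. By \eqref{eq:crit}, outside an event of negligible probability,
\[
\{W-c(S_n)\}/\sigma=y_n'-\lambda+O(n^{1/10}),\qquad \lambda=O(n^{1/6}\log n).
\]
If $\psi\ne1(\Lambda_n>k)$, then $y_n'$ lies within $r=O(n^{1/10})$ of the interval between $0$ and $\lambda$. In that case $|\Lambda_n-k|\le\{1+o(1)\}k\zeta(|y_n'|+r)$.

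Given $\F_{t_2}$, $y_n'-y'$ is a sum of $m/2$ bounded i.i.d.\ centered terms with total variance $m$. The case $|y'|>2\sqrt m\log n$ is thus negligible. In the other case, the Berry--Esseen theorem bounds the conditional mean of $|y_n'|+r$ over the enlarged interval by
\[
\{1+o(1)\}\varphi_m(y')\{\lambda^2/2+Cr(|\lambda|+r)\}+C(|\lambda|+r)m^{-1/2}.
\]
By part I of Lemma \ref{lem:first}, this case has probability $O(n^{-1/6}\log n)$, and $E\varphi_m(y')=O(n^{-1/2})$. As $r(|\lambda|+r)=o(n^{1/3})$, the last term of \eqref{eq:split} is at most
\[
\tfrac12k\zeta\big[\{1+o(1)\}E\{\varphi_m(y')D^2Z_{t_1}^2/n^2\}+o(\iota_n)\big].
\]

Call the pilot \textit{typical} if $|S_{n_0}-n_0p|$ and $|T_{n_0}|$ are at most $\sqrt{n_0}\log n$. Atypical pilots contribute a negligible amount, and so does the event $|y'_{t_1}|>\sqrt n$. Given the pilot and $T^*$, the pair $(y',D)$ is independent of $Z_{t_1}$. For a typical pilot and $|y'_{t_1}|\le\sqrt n$, \eqref{eq:local} shows that $Z_{t_1}^2/n$ has conditional mean $1+o(1)$. Combining this with \eqref{eq:split} and \eqref{eq:gain},
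\begin{equation}\label{eq:low}
\Pi_n(\theta,\zeta)\ge k\alpha+u(n,y_0)+\tfrac12k\zeta\,(E\Gamma-C\sqrt\varepsilon\,\iota_n),
\end{equation}
where $\Gamma$ is defined by \eqref{eq:Gamma} from $(y'_t,D_t)$, with $g=\gamma/6$.

\textit{Step 4: the limit.}
For a typical pilot, $\tilde p-p=O(n^{-3/8}\log n)$. Hence the bracket in the definition of $\tilde b_t$ equals $y_t'+O_P(n^{7/24}\log n)$, and $\tilde\gamma=\gamma+o(1)$. So part II of Lemma \ref{lem:track} applies conditionally on the pilot and on $x_1=y'_{t_1}/n^{1/3}$.

Given a typical pilot, the density of $x_1$ is at most $C\iota_n$. By \eqref{eq:local}, it equals $\{1+o(1)\}\iota_n$ on compact sets. By part III of Lemma \ref{lem:track} and dominated convergence,
\[
E\Gamma/\iota_n\ge|g|^{4/3}\Omega(|g|^{2/3}/\varepsilon)-e_K-o(1).
\]
This holds along every convergent sequence of values of $(\theta,h)$, and hence uniformly on compact sets. By Lemma \ref{lem:const}, the first term tends to $G(\theta)$ as $\varepsilon\to0$, uniformly for bounded $g$.

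Thus, by \eqref{eq:conv} and \eqref{eq:low}, for each integer $j\ge1$ we can choose $\varepsilon<1/j$ and then $K>j$ such that $\Pi_n\ge\Phi_n\{G(\theta)-1/j\}$ for all large $n$, all $\theta\in[1/j,\pi-1/j]$ and all $h\in[1/j,j]$. Letting $j$ increase slowly with $n$ defines $K_n$ and $\varepsilon_n$.

If all patients are assigned in pairs, the same proof gives \eqref{eq:low} with $\Gamma=0$, for every $\varepsilon$. This proves the last claim. We remark that in this case $D=0$ in \eqref{eq:gain}, so the upper half of Lemma \ref{lem:last} and \eqref{eq:split} also give $\Pi_n\le\Phi_n\{o(1)\}$ at each baseline. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
Let $G_*=\min_\Theta G$, and let $n$ be the integer part of $n_\zeta-c\,n_\zeta^{1/3}$ for a real constant $c$. Then $h$ converges to $z+\Phi^{-1}(\beta)>0$. For small $\zeta$, $\Phi_n(c')$ exceeds $\beta$ if $c'>c$, and is below $\beta$ if $c'<c$.

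If $c<G_*$, Theorem \ref{thm:lower} gives $n_{\rm ad}(\zeta)\le n$. If $c>G_*$, choose $\theta_0$ in the interior of $\Theta$ with $G(\theta_0)<c$. By Theorem \ref{thm:upper}, no trial with $n$ patients has the required power when $\zeta$ is small. No smaller trial has it either, since patients can be ignored. This proves the formula for $n_{\rm ad}$. The same argument with $0$ in place of $G$ proves the formula for $n_{\rm bal}$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:select}.}
Given a design and a selection rule, interchange the treatment labels with probability $1/2$ before the trial, and regard selection of $B$ as rejection. This is a trial of size exactly $1/2$, with the same $|D_n|$. Its power is the average of the two probabilities of correct selection, so it is at least $\Pi^{\rm sel}_n$. Theorem \ref{thm:upper} applies to it.

Conversely, for $z=0$ the designs in Theorem \ref{thm:lower} are invariant in law under interchange of the labels, and $W$ changes sign. Hence $c(s)=0$, the two probabilities of correct selection are equal, and both equal the power bounded in Theorem \ref{thm:lower}. \qed

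\end{document}
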